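\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fe}{\mathfrak e}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}
\title{Fronts in reactive convection:\\ nearly linear bounds and fast traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reactive Boussinesq system in a vertical periodic strip of width
$\lambda$ at Rayleigh number $\rho$. For KPP and ignition reactions and each
Prandtl number, the bulk burning rate is at most of order
$1+\rho\min(\lambda^2,\lambda^4)$, up to a logarithm that is absent at infinite
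Prandtl number. At infinite Prandtl number we also construct traveling fronts
whose speed is asymptotic to an explicit multiple of $\rho\lambda^4$ when
$\rho^{-1/4}\ll\lambda\ll\rho^{-1/5}$. The order of the bound is therefore sharp
in this range, and every fixed strip carries fronts with speed at least of order
$\rho^{1/5}$ when $\rho$ is large.
\end{abstract}

\section{Introduction}

A prescribed flow can make a reaction front much faster, and this speed-up has
been estimated for many classes of flows; see for instance \cite{CKOR}. Much less
is known when the front drives the flow through buoyancy. The basic model is the
reactive Boussinesq system. Its parameters are the Rayleigh number $\rho$, the
Prandtl number $\sigma$, and the width $\lambda$ of the strip in units of the
laminar front thickness.

Constantin, Kiselev and Ryzhik \cite{CKR} considered a vertical periodic strip
and a concave KPP reaction. They bounded the long-time bulk burning rate by
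\begin{equation}\label{old}
2+C\rho\lambda^{5/2}+C\rho^2\lambda^5 ,
\end{equation}
and left open whether the growth of this bound is sharp. Berestycki, Constantin
and Ryzhik \cite{BCR} obtained a bound, again quadratic in $\rho$, for ignition
reactions in strips with stress-free walls. Such estimates were extended to
three-dimensional channels in \cite{LR,Ra}.

Non-planar fronts exist in slanted channels \cite{BCR,CLR,Le,LM}. In a vertical
strip they were found by bifurcation near the instability threshold \cite{TV},
and computations show that their speed increases with gravity \cite{VR}. As
pointed out in \cite{BCR}, lower bounds are difficult in a vertical strip because
the planar front is a solution for every $\rho$. Power-law growth of the speed is
known for a one-dimensional Burgers model \cite{CRRV,BH}. We know of no published
proof that buoyancy alone produces arbitrarily fast fronts in the Boussinesq
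system.

Our results are of two kinds. Upper bounds are proved in Section~\ref{sec3}. For
each $\sigma$ we replace (\ref{old}) by a bound of order
$1+\rho\min(\lambda^2,\lambda^4)$, up to a logarithm, and we do not need
concavity of the reaction. The main step is an exponential integrability estimate
for the vorticity. It uses a device from reaction-diffusion systems \cite{HY,Ba},
in which an exponential of one unknown is weighted by a function of a second,
bounded unknown.

Fast fronts are constructed in Sections~\ref{sec4}--\ref{sec6}, at infinite
Prandtl number. When $\rho\lambda^4$ is large and $\rho\lambda^5$ is small, we
find a front with speed
\[
(\gamma_f+o(1))\,\rho\Big(\frac{\lambda}{2\pi}\Big)^4,\qquad
\gamma_f=\max_{0<s\le1}\frac1s\int_0^sf(y)\,dy ,
\]
where $f$ is the reaction rate. This matches the upper bound up to a constant. By
periodicity it also gives speeds of order $\rho^{1/5}$ in any fixed strip. The
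mechanism goes back to an observation of Taylor \cite{Ta} on non-reacting fluids
in vertical tubes: convection reduces the mean density gradient to its critical
value. Here this stretches the front to a length of order $\rho\lambda^4$.

The construction uses finite strips and the Leray--Schauder degree, as in
\cite{BLL,BCR}. The degree is computed in a class of fronts that are monotone in
both variables, and the main work is to show that solutions cannot reach the
boundary of this class. The flow is far from the perturbative regime, since its
P\'eclet number is of order $\rho\lambda^4$. We control it through an exact
symmetrization of the equations linearized about a convecting column. These
equations are tridiagonal in the horizontal wave number, as in the analysis of
Kolmogorov flow by Meshalkin and Sinai \cite{MS}.

\section{Reactive Boussinesq fronts}\label{sec2}

In the reaction units of \cite{CKR}, the temperature $T$, the incompressible
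velocity $v=(u,w)$ and the vorticity $\omega=w_x-u_z$ satisfy
\begin{equation}\label{sys}
T_t+v\cdot\nabla T=\Delta T+f(T),\qquad
\omega_t+v\cdot\nabla\omega=\sigma\Delta\omega+\sigma\rho T_x .
\end{equation}
All functions are $\lambda$-periodic in $x$. We require $T\to1$ as
$z\to-\infty$, $T\to0$ as $z\to+\infty$, and $v\to0$ at both ends. For
$\sigma=\infty$ the second equation is replaced by $-\Delta\omega=\rho T_x$. We
assume that $f\in C^2[0,1]$ and that, for some $s_0\in[0,1)$,
\begin{equation}\label{f}
0\le f(T)\le T,\quad f=0\ \hbox{on }[0,s_0]\cup\{1\},\quad
f>0\ \hbox{on }(s_0,1),\quad f'(1)<0 .
\end{equation}
This includes the KPP reactions of \cite{CKR} and, after a choice of units,
smooth ignition reactions with $f'(1)<0$. We set $M=\max|f'|$.

A \emph{front-like solution} is a classical solution with $0\le T\le1$ such that
$T_0\le C_0e^{-z}$ and $1-T_0$ is integrable over $z<0$. If $\sigma<\infty$ we
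also require $v_0\in L^2$, $\omega_0\in L^2\cap L^\infty$ and
$|\omega_0|\le C_0e^{-z}$. For global existence with front data see \cite{MX}.
The averaged bulk burning rate and temperature gradient are
\[
\overline V(t)=\frac1{\lambda t}\int_0^t\!\!\int f(T)\,dx\,dz\,ds,\qquad
N(t)=\frac1{\lambda t}\int_0^t\!\!\int|\nabla T|^2\,dx\,dz\,ds .
\]
For a traveling front, $\overline V$ is the speed.

Theorems are stated in these units. The proofs use \emph{strip units}. Let
\[
\eps=\frac\lambda{2\pi},\qquad H=\rho\eps^3,\qquad R=\rho\eps^4 ,
\]
and measure length in units of $\eps$ and time in units of $\eps^2$. Then
$x\in\T=\R/2\pi\mathbb Z$, speeds are multiplied by $\eps$, and
\begin{equation}\label{cell}
T_t+v\cdot\nabla T=\Delta T+\eps^2f(T),\qquad
\omega_t+v\cdot\nabla\omega=\sigma\Delta\omega+\sigma HT_x .
\end{equation}
A bar over a function of $(x,z)$ denotes its mean in $x$. We write
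$v=(\bar u-\psi_z,\psi_x)$, where $\bar\psi=0$ and
$\Delta\psi=\omega-\bar\omega$. For $\sigma=\infty$ we have $\bar u=0$ and
$\psi=-H\Delta^{-2}T_x$. On functions with zero horizontal mean, $\Delta^{-1}$ is
convolution with an exponentially decaying kernel.

\section{General bounds}\label{sec3}

In this section $C$ is an absolute constant, $C_0$ may depend on the data and the
parameters but not on $t$, and $\|\cdot\|$ is the norm in $L^2(\T\times\R)$. Let
\[
Z(t)=\frac1{2\pi}\int_{z>0}T\,dx\,dz,\qquad
Z_*=\limsup_{t\to\infty}\frac{Z(t)}t,\qquad U(t)=\|\nabla\psi\|_\infty .
\]

\begin{lemma}\label{lem1}
For a front-like solution,
\begin{equation}\label{Z1}
\eps^2\int_0^t\!\!\int f(T)\le2\pi Z(t)+C_0,\qquad
\int_0^t\|\nabla T\|^2\le2\pi Z(t)+C_0,
\end{equation}
\begin{equation}\label{Z2}
Z(t)\le C_0+2\eps t+\int_0^tU .
\end{equation}
In particular $\limsup\overline V$ and $\limsup N$ are at most $Z_*/\eps$.
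\end{lemma}

\pf The first integral equals $\int(T-T_0)$. Multiplying the temperature equation
by $2(T-1)$ and using $f\ge0$ gives
\[
2\int_0^t\|\nabla T\|^2\le\int\big[(1-T_0)^2-(1-T)^2\big]\le C_0+4\pi Z(t).
\]
As in \cite{CKR}, the function $C_0\exp(-\eps z+2\eps^2t+\eps\int_0^tU)$ is a
supersolution. Together with $T\le1$ this gives (\ref{Z2}). $\Box$

\medskip
The bound (\ref{old}) comes from estimating $U$ linearly by $\|\nabla\omega\|$.
The next lemma reduces this dependence to a logarithm.

\begin{lemma}\label{lem2}
Let $\sigma<\infty$ and $\beta^{-1}=C_1(1+\sigma)H$, with $C_1$ a large absolute
constant. Then $D_1(t)=\beta^2\int\cosh(\beta\omega)|\nabla\omega|^2$ satisfies
\begin{equation}\label{D1}
\int_0^tD_1\le8\pi Z(t)+C_0,\qquad U\le C\beta^{-1}\log(2+D_1).
\end{equation}
\end{lemma}

\pf Let
\[
\Phi=\cosh(\beta\omega)-1,\qquad \chi(T)=1+\alpha(1-T)^2,\qquad
\alpha=\frac{\sigma}{2(1+\sigma)^2},
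\]
and $D_2=\int\cosh(\beta\omega)|\nabla T|^2$. Since $\chi'f\le0$,
\[
\frac d{dt}\int\Phi\chi\le-\int\Big[\sigma\Phi''\chi|\nabla\omega|^2
+(1+\sigma)\Phi'\chi'\,\nabla\omega\cdot\nabla T+\Phi\chi''|\nabla T|^2\Big]
+\sigma H\int\Phi'\chi T_x .
\]
The mixed term is at most
$2\alpha(1+\sigma)\sqrt{D_1D_2}\le\frac\sigma2D_1+\alpha D_2$. Hence
\begin{equation}\label{ly}
\frac d{dt}\int\Phi\chi+\frac\sigma2D_1+\alpha D_2\le
2\alpha\|\nabla T\|^2+\sigma H\beta\int\sinh(\beta\omega)\,\partial_x\Xi(T),
\end{equation}
where $\Xi(T)=\int_0^T\chi$. Let $y=e^{\pm\beta\omega/2}$. On each horizontal
circle we have $y^2-\bar y^2=2y(y-\bar y)-(y-\bar y)^2$, and so
\[
\int_\T y^2\,\partial_x\Xi=2\int_\T(y-\bar y)\,y\chi T_x
+2\int_\T(y-\bar y)\,y_x\,\Xi .
\]
By the Poincar\'e inequality in $x$, the last term in (\ref{ly}) is at most
$C\sigma H\beta(\sqrt{D_1D_2}+D_1)$. For large $C_1$ this is at most
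$\frac\sigma4D_1+\alpha D_2$. We integrate in time and use $8\alpha\le4\sigma$
and (\ref{Z1}) to get the first estimate.

Next, $Y=2\sinh(\beta\omega/2)$ satisfies $\|\nabla Y\|^2\le D_1$. Let $Y_0$ be
its mean over a cell $\T\times(z,z+1)$. On this cell
\[
|\beta\omega-2\,{\rm arsinh}(Y_0/2)|\le4\log(1+|Y-Y_0|)
\le4\log(1+\sqrt{D_1})+\frac{4|Y-Y_0|}{1+\sqrt{D_1}} .
\]
The Sobolev--Poincar\'e inequality now bounds the $L^4$ norm of
$\omega-\bar\omega$ on every cell by $C\beta^{-1}\log(2+D_1)$. The kernel of
$\nabla\Delta^{-1}$ is locally in $L^{4/3}$ and decays exponentially, so the
second estimate follows. $\Box$

\begin{thm}\label{thm1}
Let $V_*$ denote either $\limsup_{t\to\infty}\overline V(t)$ or
$\limsup_{t\to\infty}N(t)$ for a front-like solution of (\ref{sys}). If
$0<\sigma<\infty$, then
\begin{align}
V_*&\le2+C(1+\sigma)\rho\lambda^2\log\big(2+\lambda+(1+\sigma)\rho\lambda^3\big)
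&&\hbox{for all }\lambda,\label{wide}\\
V_*&\le C_\sigma\big(1+\rho\lambda^4\log(2+\rho\lambda^3)\big)
&&\hbox{for }\lambda\le\pi,\label{narrow}
\end{align}
where $C$ is absolute and $C_\sigma$ depends only on $\sigma$. If
$\sigma=\infty$, then $V_*\le2+C\rho\lambda^2$ for all $\lambda$, and
\begin{equation}\label{stokes}
V_*\le\max\{2,\,1+4R\}\qquad\hbox{for }\lambda\le\pi .
\end{equation}
\end{thm}

\pf For $\sigma=\infty$ we have $U\le CH$, so the bound $2+C\rho\lambda^2$ is
immediate from (\ref{Z2}). For $\sigma<\infty$, (\ref{Z2}), (\ref{D1}) and
Jensen's inequality show that $Z_*$ is finite and that
$Z_*\le2\eps+C\beta^{-1}\log(2+8\pi Z_*)$. Hence
$Z_*\le2\eps+C\beta^{-1}\log(2+\eps+\beta^{-1})$, which is (\ref{wide}).

Now let $0<\mu<\eps\le1/2$ and write $\|g\|_\mu=\|e^{\mu z}g\|$. The weighted
computations below are justified as usual by truncating the weight. Splitting the
integral for $Z$ at $z=\mu^{-1}\log(1+\|T\|_\mu)$ gives
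\begin{equation}\label{Zmu}
Z\le C_0+\mu^{-1}\log(1+\|T\|_\mu).
\end{equation}
Since $f(T)\le T$,
\begin{equation}\label{Tmu}
\frac12\frac d{dt}\|T\|_\mu^2\le-\|T_x\|_\mu^2+(\eps^2+\mu^2)\|T\|_\mu^2
+\mu\int wT^2e^{2\mu z},
\end{equation}
and
\[
\int wT^2e^{2\mu z}=-2\int\psi TT_xe^{2\mu z}\le2\|\psi\|_\mu\|T_x\|_\mu .
\]
By the Fourier transform, $\Delta^{-1}$ has $\|\cdot\|_\mu$-norm at most
$(1-\mu^2)^{-1}\le4/3$ on functions with zero horizontal mean.

If $\sigma=\infty$, then $\|\psi\|_\mu\le\frac{16}9H\|T_x\|_\mu$. For
$\mu\le1/(4H)$ the last term in (\ref{Tmu}) is absorbed by the first, and
(\ref{Zmu}) gives $Z_*\le\mu+\eps^2/\mu$. Letting
$\mu\uparrow\min\{\eps,1/(4H)\}$ proves (\ref{stokes}).

If $\sigma<\infty$, let
\[
X=\|T_x\|_\mu,\qquad Y=H^{-1}\|\nabla(e^{\mu z}\omega)\|,\qquad
E=\|T\|_\mu^2+(\sigma H^2)^{-1}\|\omega\|_\mu^2 .
\]
The two equations in (\ref{cell}) give
\begin{equation}\label{Emu}
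\frac12E'\le-X^2-Y^2+XY+(\eps^2+(1+\sigma)\mu^2)E
+\mu\int w\Big(T^2+\frac{\omega^2}{\sigma H^2}\Big)e^{2\mu z}.
\end{equation}
The last term is always at most $\mu UE$. For a second estimate we use
$\overline{w\omega}=\partial_z\overline{\psi_x\psi_z}$ and
$\|\psi\|_\mu\le\|\psi_x\|_\mu\le\frac43HY$:
\begin{align*}
\int w\omega^2e^{2\mu z}&=\int w(\omega-\bar\omega)^2e^{2\mu z}
-2\int\psi_x\psi_z\,\partial_z(\bar\omega e^{2\mu z})\\
&\le C_2U(H^2Y^2+\mu^2\|\omega\|_\mu^2).
\end{align*}
Let $\mu\le1/(6H)$ and $U_*=\sigma/(4C_2\mu)$. When $U\le U_*$, the last term in
(\ref{Emu}) is at most $\frac12XY+\frac14Y^2+\sigma\mu^2E$. Since
$\frac32XY\le X^2+\frac34Y^2$, at all times we have
\[
\frac12E'\le\big(\eps^2+(1+2\sigma)\mu^2+\mu U{\bf 1}_{U>U_*}\big)E .
\]
Let $K=C_3(2+\beta^{-1})^2$ and
\[
\mu=\min\Big\{\frac\eps2,\ \frac1{6H},\ \frac{\sigma\beta}{C_3\log(2+K)}\Big\},
\]
with $C_3$ large. By (\ref{D1}), $U>U_*$ implies $D_1>K$, and then
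$U\le D_1/(16\pi)$. Therefore (\ref{Zmu}) and (\ref{D1}) give
\[
Z(t)\le C_0+\big(\eps^2/\mu+(1+2\sigma)\mu\big)t+\tfrac12Z(t).
\]
This proves (\ref{narrow}). $\Box$

\medskip
\noindent{\bf Remarks.} 1. The constants in (\ref{wide}) and (\ref{narrow})
depend on $\sigma$, while those in (\ref{old}) do not. The improvement holds for
each fixed $\sigma$.

\noindent 2. By (\ref{stokes}), at infinite Prandtl number the laminar KPP speed
$2$ is not exceeded if $\lambda\le\pi$ and $\rho\lambda^4\le4\pi^4$. The
corresponding condition in \cite{CKR} is that $\rho\lambda^3$ be small.

\section{Fast fronts in narrow strips}\label{sec4}

From now on $\sigma=\infty$, and constants may depend on $f$.

\begin{thm}\label{thm2}
For every $\delta'>0$ there exist $R_0$ and $\nu_0>0$ with the following
property. If
\[
R=\rho\Big(\frac\lambda{2\pi}\Big)^4\ge R_0,\qquad
\rho\Big(\frac\lambda{2\pi}\Big)^5\le\nu_0,
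\]
then (\ref{sys}) has a non-planar front-like solution $T(x,z-Vt)$ with
\[
\Big|\frac VR-\gamma_f\Big|\le\delta',\qquad
\gamma_f=\max_{0<s\le1}\frac1s\int_0^sf .
\]
The profile is even in $x$ and non-increasing for $0<x<\lambda/2$, and
$0<-T_z\le(1+\delta')/R$.
\end{thm}

For $f=T(1-T)$ we have $\gamma_f=3/16$. KPP equations have planar waves of all
large speeds, but their slow decay means that they are not front-like. The fronts
of Theorem~\ref{thm2} decay faster than $e^{-z}$, so Theorem~\ref{thm1} applies
to them.

\begin{cor}\label{cor}
Let $V_{\max}(\rho,\lambda)$ be the supremum of $\limsup\overline V$ over
front-like solutions. In the range of Theorem~\ref{thm2},
\[
(\gamma_f-\delta')R\le V_{\max}\le4R+1 .
\]
Moreover, there is a constant $C$ such that, whenever
$\min\{\rho\lambda^4,\rho^{1/5}\}\ge C$, the strip of width $\lambda$ carries a
front-like traveling wave with speed at least
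$C^{-1}\min\{\rho\lambda^4,\rho^{1/5}\}$.
\end{cor}

\pf The first statement combines Theorems~\ref{thm1} and~\ref{thm2}. For the
second, take $\delta'=\gamma_f/2$ and let $n$ be the least positive integer with
$\rho(\eps/n)^5\le\nu_0$. Either $n=1$ or
$\rho(\eps/n)^4\ge\nu_0^{4/5}\rho^{1/5}/16$. A front of period $\lambda/n$ also
has period $\lambda$. $\Box$

\medskip
We now set up the proof of Theorem~\ref{thm2}. Let $\Theta=HT$ and
$\theta=\Theta-\bar\Theta$. In strip units, a front with speed $c$ solves
\begin{equation}\label{tw}
-c\Theta_z+\{\psi,\Theta\}=\Delta\Theta+S,\qquad
\psi=-\Delta^{-2}\theta_x,\qquad S=\eps^2Hf(\Theta/H),
\end{equation}
where $\{\psi,\Theta\}=\psi_x\Theta_z-\psi_z\Theta_x$. The mean gradient, the
convective flux and the total flux are
\[
g=-\bar\Theta',\qquad F=\overline{w\theta},\qquad J=g+F .
\]
We also put $h=g-1$. Splitting (\ref{tw}) into its mean and the remainder gives
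\begin{gather}
J'=\bar S-cg,\label{mean}\\
-c\theta_z+\{\psi,\theta\}-\overline{\{\psi,\theta\}}
=\Delta\theta+gw+S-\bar S.\label{fluc}
\end{gather}

We take $\Theta$ even in $x$ and write $\theta=\sum\theta_n(z)\cos nx$ and
$\psi=\sum\psi_n(z)\sin nx$. Then $\psi_n=m_n\theta_n$, where
$m_n=n(n^2-\partial_z^2)^{-2}$ is convolution with
\[
k_n(z)=\frac{(1+n|z|)e^{-n|z|}}{4n^2}.
\]
The positivity of this kernel was used in \cite{CKR} to prove instability. We
separate the first mode:
\[
\theta=a\cos x+\phi,\qquad\psi=p\sin x+\eta,\qquad b=a-p,\qquad
D=1-\partial_z^2 .
\]
Thus $a=D^2p$ and $\eta=-\Delta^{-2}\phi_x$. Let $\Pi$ be the projection onto the
modes $n\ge2$, and let
\[
\cD=D+(D+1)^{-1},\qquad\cB=(D^2+1)^{-1},\qquad\cM=1-2\cB=(D^2-1)\cB .
\]
Note that $b=-(D+1)p''$ and $Da-p=\cD b$. The first mode of (\ref{fluc}) is
\begin{equation}\label{one}
Da-ca'=gp+n_1+S_1,
\end{equation}
where $n_1$ and $S_1$ are the $\cos x$ coefficients of $-\{\psi,\theta\}$ and
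$S$. A direct computation gives
\begin{equation}\label{jac}
\{\psi,\theta\}=\tfrac12(pa)'+\tfrac12(pb'-p'b)\cos2x+\{\psi,\phi\}
+\{\eta,a\cos x\}.
\end{equation}
When $c=0$ and $S=0$, the column $g=1$, $\theta=w=A\cos x$ is a solution for
every $A$. It carries the flux $J=1+A^2/2$. Our fronts will be locally close to
such a column where $J>1$, and nearly planar where $J<1$.

Three lemmas are needed. The first allows us to preserve monotonicity in $x$.

\begin{lemma}\label{pos}
Let $q\not\equiv0$ be bounded, odd in $x$, and nonnegative for $0<x<\pi$. Then
$\psi=\Delta^{-2}q$ satisfies $\psi_{xx}<0$ for $0<x<\pi$.
\end{lemma}

\pf We write $\Delta^{-2}=\int_0^\infty te^{t\Delta}dt$ and integrate by parts in
$t$:
\[
-\psi_{xx}=\int_0^\infty e^{t\partial_x^2}\,
\partial_t\big(te^{t\partial_z^2}\big)q\,dt .
\]
On odd functions, $e^{t\partial_x^2}$ is the Dirichlet heat semigroup of
$(0,\pi)$. The kernel $t(4\pi t)^{-1/2}e^{-z^2/4t}$ is strictly increasing in
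$t$. $\Box$

\medskip
The second says that a positive first mode rules out a supercritical gradient.

\begin{lemma}\label{marg}
Let $a\ge0$ be bounded on $\R$ and not identically zero. Suppose that
$-a''-ca'+\alpha a\ge\beta D^{-2}a$ on an interval of length $\pi\ell$, with
constants $\alpha\ge0$ and $\beta$. Then
\[
\beta\le(\alpha+2\ell^{-2}+c^2/2)(1+2\ell^{-2})^2 .
\]
\end{lemma}

\pf Center the interval at $0$. Let $\zeta=\cos^2(z/\ell)$ on it and $\zeta=0$
elsewhere. Then $-\zeta''+c\zeta'\le(2\ell^{-2}+c^2/2)\zeta$ and
$D\zeta\le(1+2\ell^{-2})\zeta$. The second inequality gives
$\zeta\le(1+2\ell^{-2})^2D^{-2}\zeta$. Now test the hypothesis against $\zeta$
and divide by $\int aD^{-2}\zeta>0$. $\Box$

\medskip
The third concerns the equations linearized about a column. Its constant does not
grow with the amplitude $A$.

\begin{lemma}\label{lin}
Let $A\ge A_1>0$. Let $h(z)\in H^1$, $b(z)\in H^2$ and
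$\phi=\sum_{n\ge2}\phi_n(z)\cos nx\in H^2$. Put $\eta=-\Delta^{-2}\phi_x$ and
\begin{align*}
E_0&=Ab+2\cM h,\\
E_1&=A^{-1}\cD b-h+\tfrac12(1+m_2)\phi_2',\\
E_2&=-\Delta\phi-\eta_x
+A\,\Pi\partial_z\big(\tfrac12b\cos2x+\phi\cos x+\eta\sin x\big).
\end{align*}
Then $\|h\|_{L^2}+\|b\|_{H^1}+\|\phi\|_{H^1}\le C(A_1)\sum_j\|E_j\|_{L^2}$.
\end{lemma}

\pf Take the Fourier transform in $z$, with variable $\xi$. Then
$m_n=n(n^2+\xi^2)^{-2}\le n^{-3}$. Let $Y_1=b$, and for $n\ge2$ let
$Y_n=(1-m_n)\phi_n$ and $X_n=(1+m_n)\phi_n$. The last two equations become
\begin{align*}
\cD b-Ah+\tfrac i2\xi AX_2&=AE_1,\\
(n^2+\xi^2-nm_n)\phi_n+\tfrac i2\xi A(Y_{n-1}+X_{n+1})&=E_{2,n},\qquad n\ge2 .
\end{align*}
Define
\[
\Gamma_1=1,\qquad\Gamma_n=\prod_{j=2}^n\frac{1+m_j}{1-m_j}
\le\prod_{j\ge2}\frac{j^3+1}{j^3-1}=\frac32 .
\]
For $n\ge2$ we have $\Gamma_nY_n=\Gamma_{n-1}X_n=\Gamma_{n-1}(1+m_n)\phi_n$, and
the last multiplier lies in $[1,3/2]$. Multiply the $n$-th equation, $n\ge1$, by
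the complex conjugate $\Gamma_nY_n^*$ and add. The terms containing $\xi A$ sum
to
\[
\tfrac i2\xi A\sum_{n\ge1}\Gamma_n\big(X_{n+1}Y_n^*+Y_nX_{n+1}^*\big),
\]
which is purely imaginary. We take real parts and substitute $Ab=E_0-2\cM h$ in
the terms $Ahb^*$ and $AE_1b^*$. Since $0\le\cM\le1$ and $nm_n\le n^2/16$ for
$n\ge2$, we get
\[
\mathcal E:=(1+\xi^2)|b|^2+\cM|h|^2+\sum_{n\ge2}(n^2+\xi^2)|\phi_n|^2
\le C(|h|+|E|)\,|E|,
\]
where $|E|^2=|E_0|^2+|E_1|^2+\sum|E_{2,n}|^2$. Finally,
$|h|^2\le C(A_1)(\mathcal E+|E|^2)$. For $|\xi|\ge1$ this holds because
$\cM\ge3/5$, and for $|\xi|\le1$ it follows from the equation for $E_1$. Young's
inequality and integration in $\xi$ finish the proof. $\Box$

\section{Bounds for monotone fronts}\label{sec5}

Let $\Omega=\T\times(-L,0)$ with $L\ge4$. We consider even solutions
$\Theta\in W^{2,6}(\Omega)$ of (\ref{tw}) such that $0\le\Theta\le H$ and
$\theta=0$ at $z=-L$ and $z=0$. We extend $\theta$ by zero and solve for $\psi$
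on the whole strip. Let $G=\min\{J,1\}$. For small $\nu$ and $\delta$ we assume
\begin{gather}
\eps\le\nu,\qquad\eps^2H\le\nu,\qquad|c|\le8\nu,\label{H1}\\
J(0)\le\tfrac12,\qquad J(-L)\le\tfrac12,\qquad\bar S(-L)\le2M\nu J(-L),\label{H2}\\
\Theta_x\le0\ \hbox{ for }0<x<\pi,\qquad J>0,\label{H3}\\
|\Theta_z+G|\le\delta G,\qquad|\phi|\le\delta .\label{H4}
\end{gather}

\begin{prop}\label{main}
There is $\delta>0$, which may be taken as small as we wish, with the following
property. For each $\delta'>0$ there is $\nu_0>0$ such that, if $\nu\le\nu_0$,
every solution with $\theta\not\equiv0$ that satisfies (\ref{H1})--(\ref{H4})
also satisfies (\ref{H4}) with $\delta'$ in place of $\delta$.
\end{prop}

We begin with some consequences of the hypotheses. Their constants do not depend
on $\delta\le1/4$, and they hold also when $\theta\equiv0$.

\emph{Monotonicity in $x$.} By Lemma~\ref{pos}, $w$ is non-increasing on
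$(0,\pi)$, as is $\theta$. Hence $F\ge0$ by Chebyshev's inequality. The formula
\[
\theta(x)=\int_0^\pi|\theta_x(y)|({\bf 1}_{x<y}-y/\pi)\,dy,\qquad 0<x<\pi,
\]
gives $a=\frac2\pi\int_0^\pi|\theta_x|\sin x\,dx$, $|\theta_n|\le a$ and
$\|\theta\|_{L^1_x}\le Ca$. In the same way $\|w\|_{L^1_x}\le Cp$. Since $\psi_z$
vanishes at $x=0$ and $x=\pi$, the terms in (\ref{one}) obey
\begin{equation}\label{n1}
|n_1|\le C\big(\|\theta_z\|_{L^\infty_x}\,p+\|\psi_{xz}\|_{L^\infty_x}\,a\big),
\qquad|S_1|\le M\eps^2a .
\end{equation}
The kernels satisfy $|k_n'|\le nk_n\le k_1/n$. Thus $|p'|\le p$ and
$n|\psi_n|+|\psi_n'|\le2p/n$. The Hausdorff--Young inequality then gives
$\|\nabla\psi\|_{L^6_x}\le Cp$.

\emph{The flux.} We have $G/2\le g\le J$ and $g\le2G$. Since $\Theta_z<0$, also
$|\bar S'|\le M\eps^2g$. By (\ref{mean}), the ratio $y=\bar S/J$ satisfies
$y'\le M\nu^2+8\nu y-y^2$. With (\ref{H2}) this gives $y\le C\nu$. As
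$0\le\bar S\le\nu$, we conclude that
\begin{equation}\label{Jp}
|J'|\le C\nu G,\qquad J\le J(0)+8\nu H .
\end{equation}

\emph{Slow variation.} By (\ref{H4}), $|\theta_z|\le2\delta G$. Therefore
\begin{equation}\label{small}
|\psi_{xz}|+|\nabla\eta|+|\phi_z|+|a'|+|b|+|b'|+\sum_{j=1}^4|p^{(j)}|\le C\delta .
\end{equation}
Let $F_2=\overline{\eta_x\phi}$. Then
$F=\frac12pa+F_2=\frac12p^2+O(\delta p+\delta^2)$, and so
\begin{equation}\label{amp}
|p-\sqrt{2F}|+|a-\sqrt{2F}|\le C\delta .
\end{equation}

\emph{Regularity.} By (\ref{small}),
$|\{\psi,\theta\}|\le C(|w|+|\theta_x|)$. Hence (\ref{fluc}) gives
$\|\Delta\theta\|_{L^6_x}\le C(p+\|\nabla\theta\|_{L^6_x})$ for almost every $z$.
Also $\int_{z-2}^{z+2}a\le Cp(z)$. The local elliptic estimates, up to the ends
of $\Omega$, now yield
\begin{equation}\label{reg}
\|\theta\|_{C^{1,2/3}(\Omega_z)}\le C\|\theta\|_{W^{2,6}(\Omega_z)}\le Cp(z),
\qquad\Omega_z=\Omega\cap\big(\T\times(z-1,z+1)\big).
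\end{equation}

\medskip
\noindent{\bf Proof of Proposition \ref{main}.} We choose a small constant
$\delta_0$ in Step~2, and then $\delta\le\delta_0$ in Steps~1 and~3. Here $o(1)$
denotes a quantity that tends to zero with $\nu$, uniformly over all solutions.

\medskip
\noindent{\bf Step 1. The region $J\le1-\delta_0$.} Fix a point $z_0$ of this
region. Let $W=\cosh(\alpha(z-z_0))$ with $\alpha=\delta_0/10$, and let $z_1$ be
a maximum point of $a/W$. It is an interior point, because $a\not\equiv0$. We
have $D^{-2}W=(1-\alpha^2)^{-2}W$. Thus (\ref{one}) and (\ref{n1}) at $z_1$ give
\[
1-\alpha^2-C\delta-C\nu\le(1+C\delta)(1-\alpha^2)^{-2}g(z_1).
\]
For small $\delta$ and $\nu$ this implies $J(z_1)\ge1-\delta_0/2$. Then
$a(z_1)\le CJ(z_1)$ by (\ref{amp}). By (\ref{Jp}),
$2W(z_1)\ge(J(z_1)/J(z_0))^k$ with $k=\alpha/(C\nu)$. Therefore
\begin{equation}\label{tail}
p(z_0)\le\frac{2a(z_1)}{W(z_1)}\le C(1-\delta_0/2)^{k-1}J(z_0)=o(1)J(z_0).
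\end{equation}
By (\ref{reg}), the quantities $\theta_z$, $\phi$ and $F$ are $o(1)J$ at $z_0$.
This proves the claim in the first region.

\medskip
\noindent{\bf Step 2. The region $|J-1|\le\delta_0$.} Suppose that the claim
fails at points $z_j$ of this region, for solutions with $\nu_j\to0$. Translate
$z_j$ to $0$. By (\ref{H2}) and (\ref{Jp}), the ends of $\Omega$ recede to
infinity. By (\ref{amp}) and (\ref{reg}), a subsequence of the functions $\theta$
and $\psi$ converges in $C^1_{\rm loc}$. The limit is an entire solution of
(\ref{fluc}) with $c=0$, $S-\bar S=0$, and $J=g+F$ constant. It inherits the
estimates above, and $F\le2\delta_0$. Hence
\[
P:=\sup p\le C\sqrt{\delta_0},\qquad\|\theta\|_{C^1}\le CP,\qquad
|h|\le2\delta_0 .
\]
We obtain a contradiction by showing that $g=G$ and $\theta_z=\phi=0$ in the
limit.

Suppose first that the limit $\theta$ is zero, so that $g=J$. By (\ref{one}) and
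(\ref{n1}), on any fixed interval the approximating solutions satisfy
\[
-a''-ca'+(1+o(1))a\ge(J-o(1))D^{-2}a .
\]
Lemma~\ref{marg} gives $J\le1$, and so $g=G$.

Suppose now that $\theta\not\equiv0$, so that $p>0$. The first two terms in
(\ref{jac}) do not contribute to $n_1$. By (\ref{reg}) it follows that
$|n_1|\le C\|\phi\|_{C^1}p$. The equations are $\cD b=hp+n_1$ and
\[
-\Delta\phi-\eta_x=h\eta_x-\Pi\Big[\tfrac12(pb'-p'b)\cos2x+\{\psi,\phi\}
+\{\eta,a\cos x\}\Big].
\]
The symbols of the two operators on the left are at least $1+\xi^2$ and
$\frac{15}{16}(n^2+\xi^2)$. Their inverses map $L^\infty$ to $C^1$, since they
differ from $D^{-1}$ and $(-\Delta)^{-1}$ by smoother convolutions with
exponentially decaying kernels. For small $\delta_0$ we get
\[
\|b\|_{C^1}\le CP(\|h\|_\infty+\|\phi\|_{C^1}),\qquad
\|\phi\|_{C^1}\le CP\|b\|_{C^1},
\]
and hence $\|b\|_{C^1}\le CP\|h\|_\infty$ and
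$\|\phi\|_{C^1}\le CP^2\|h\|_\infty$. With $e=CP^2\|h\|_\infty$ we therefore have
\begin{equation}\label{gl}
|h-(J-1-\tfrac12p^2)|\le e,\qquad|D^3p-(J-\tfrac12p^2)p|\le ep .
\end{equation}
The kernel of $D^{-3}$ is a probability density, and the functions
$s\mapsto(J\pm e-s^2/2)s$ increase on $[0,P]$. Taking the supremum in (\ref{gl})
gives $P^2/2\le J-1+e$. If $P_-=\inf p$ is positive, taking the infimum gives
$P_-^2/2\ge J-1-e$.

The last inequality also holds when $P_-=0$. Indeed, since $|p'|\le p$, the
function $p$ is then arbitrarily small on arbitrarily long intervals. We have
$D^3p=Da$, so Lemma~\ref{marg} gives $J-e\le1$.

Thus $|J-1-p^2/2|\le e$, and $\|h\|_\infty\le2e\le C\delta_0\|h\|_\infty$. For
small $\delta_0$ we conclude that $h=b=\phi=0$ and that $p^2=2(J-1)$ is a
positive constant. So $g=G=1$ and $\theta_z=0$, as required.

\medskip
\noindent{\bf Step 3. The region $J\ge1+\delta_0$.} Constants may now depend on
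$\delta_0$. Let $A(z)=\sqrt{2(J(z)-1)}$. Fix a point $z_*$ of the region and set
\[
A_*=A(z_*),\qquad\ell=A_*\nu^{-1/2},\qquad\fe=\nu^2A_*^{-2},\qquad
\delta_1=\delta+\nu^{1/2}.
\]
By (\ref{Jp}) we have $A_*^2/2\le A^2\le2A_*^2$ on an interval
$I=\{|z-z_*|\le\ell^2/C\}$. On $I$ we have $G=1$, $|h|\le\delta$, and
$|p-A|\le C\delta$ by (\ref{amp}). Also $A_*^2\le16\nu H$, so that
$\eps^2\le16\fe$.

Extend $g$ and $J$ by zero outside $[-L,0]$ and define
\[
\fu=|h|+|b|+|b'|+\|\nabla\phi\|_{L^2_x},\qquad\fu^*=e^{-|\cdot|/4}*\fu .
\]
All convolution kernels below are $O(e^{-|z|/2})$, and all functions grow at most
polynomially in $\ell+|z-z_*|$. So the points at distance more than $\ell$ from a
given point of $I$ contribute $O(\ell^{-4})=O(\fe)$ to a convolution, and the
same is true of $\fu^*$. We include these contributions in the errors without
comment. Let $z_0\in I$ be at distance at least $5\ell$ from the ends of $I$, and
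put $A_0=A(z_0)$. By (\ref{Jp}), $|p-A_0|\le C\delta_1$ for $|z-z_0|\le5\ell$.

We claim that the residuals of Lemma~\ref{lin}, formed with the constant $A_0$,
satisfy
\begin{equation}\label{res}
|E_0|+|E_1|+\|E_2\|_{L^2_x}\le C\fe+C\delta_1(\fu+\fu^*)
\qquad\hbox{for }|z-z_0|\le2\ell .
\end{equation}

Consider $E_0$ first. The Leibniz rule gives
\[
(D^2+1)p^2=2pa+Q,\qquad Q=-4p'^2+8p'p'''+6p''^2 .
\]
Since $pa=2(J-1-h-F_2)$ and $\cM1=0$, it follows that
\begin{gather}
2pp'=4\cB J'-4\partial_z\cB(h+F_2)+\cB Q',\label{pp}\\
pb=pa-p^2=2\cM(J-h-F_2)-\cB Q.\label{pb}
\end{gather}
The relation $p''=-(D+1)^{-1}b$ bounds $p''$, $p'''$ and $p''''$ by
$C(\fu+\fu^*)$. With (\ref{small}) this gives
$|Q'|+|F_2|\le C\delta(\fu+\fu^*)$. Hence (\ref{pp}) and (\ref{Jp}) imply
\begin{equation}\label{pprime}
|p'|\le C(\nu+\fu^*)/A_* .
\end{equation}
Since also $|p'|\le C\delta$, we get $p'^2\le C\fe+C\delta\fu^*$, and therefore
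$|Q|\le C\fe+C\delta(\fu+\fu^*)$. Next,
\[
\cM J=-(D+1)\cB J'',\qquad J''=\bar S'-ch',\qquad|\bar S'|\le C\eps^2 ,
\]
so that $|\cM J|\le C\fe+C\nu\fu^*$. By (\ref{pb}),
\[
E_0=(A_0-p)b+2\cM J-2\cM F_2-\cB Q,
\]
and this obeys (\ref{res}).

For the other two residuals we rewrite (\ref{jac}) as
\[
\{\psi,\theta\}=\tfrac12(pa)'+p\,\partial_z\Psi+\mathcal R,\qquad
\Psi=\tfrac12b\cos2x+\phi\cos x+\eta\sin x,
\]
where
\[
\mathcal R=-\tfrac12p'b\cos2x-p'\phi_x\sin x+a'\eta_x\cos x+b\eta_z\sin x
+\{\eta,\phi\}.
\]
By (\ref{small}), $\|\mathcal R\|_{L^2_x}\le C\delta(\fu+\fu^*)$. Let
$\mathcal R_1$ be the $\cos x$ coefficient of $\mathcal R$. Then (\ref{fluc})
gives
\begin{align*}
A_0E_1&=(p-A_0)\big(h-\tfrac12(1+m_2)\phi_2'\big)+c(p'+b')+S_1-\mathcal R_1,\\
E_2&=(A_0-p)\Pi\partial_z\Psi+c\phi_z+h\eta_x+\Pi S-\Pi\mathcal R .
\end{align*}
Here $|S_1|\le C\eps^2A_0$. Taylor's formula and (\ref{reg}) give
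\[
\Pi S=\eps^2f'(\bar\Theta/H)\phi+O(\eps^2A_*^2/H)=O(\fe).
\]
Together with (\ref{pprime}), this proves (\ref{res}).

Let $\chi(z)$ be a cutoff on the scale $\ell$, equal to $1$ for $|z-z_0|\le\ell$
and to $0$ for $|z-z_0|\ge2\ell$. We apply Lemma~\ref{lin} to
$(\chi h,\chi b,\chi\phi)$. Each commutator with $\chi$ gains a factor
$\ell^{-1}$ and is multiplied by at most $CA_0$. It is therefore bounded by
$C\nu^{1/2}(\fu+\fu^*)$, and it decays exponentially away from the support of
$\chi$. Writing $\mathcal U(z_0)=\|\fu\|_{L^2(|z-z_0|\le\ell)}$, we obtain
\[
\mathcal U(z_0)\le C\delta_1\max_{j=0,\pm1}\mathcal U(z_0+2j\ell)
+C\fe\ell^{1/2}.
\]
We choose $\delta$ and $\nu$ so that $C\delta_1\le1/2$. Starting at $z_*$, we can
iterate this inequality $\ell/C$ times inside $I$. There
$\mathcal U\le C\ell^{3/2}$ by (\ref{reg}). Hence
\[
\mathcal U(z_*)\le C\fe\ell^{1/2}=C\nu^{7/4}A_*^{-3/2}.
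\]

On $\Omega_{z_*}$, each of the functions $h$, $\phi$ and $b'\cos x+\phi_z$ has
$L^2$ norm at most $C\mathcal U(z_*)$. Each has $C^{2/3}$ norm at most $CA_*$, by
(\ref{reg}) and the bound $|h'|\le|J'|+|F'|\le CA_*$. The interpolation
inequality
\[
\|y\|_\infty\le C\|y\|_{L^2}^{2/5}\|y\|_{C^{2/3}}^{3/5}
\]
shows that all three are $O(\nu^{7/10})$, uniformly in $A_*$. By (\ref{pprime}),
$p'(z_*)=o(1)$. Thus at $z_*$
\[
\Theta_z+1=-h+p'\cos x+(b'\cos x+\phi_z)=o(1),\qquad\phi=o(1).
\]
This completes the proof of Proposition~\ref{main}. $\Box$

\medskip
We need one more consequence of (\ref{H4}).

\begin{lemma}\label{steep}
Suppose in addition that $\Theta=0$ at $z=0$, that $c\ge3\eps$, and that
$\bar S\le c/8$ on $[z_1,0]$. Then $J\ge J(0)+c\bar\Theta/2$ on $[z_1,0]$.
\end{lemma}

\pf By (\ref{mean}), $dJ/d\bar\Theta=c-\bar S/g$. We have
$\bar S\le\eps^2\bar\Theta$ and $g\ge G/2$. So, as long as $J\ge c\bar\Theta/2$,
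\[
\bar S/g\le\max\{c/4,\,4\eps^2/c\}<c/2 .
\]
The claim follows by continuity, starting from $z=0$. $\Box$

\section{Construction of the fronts}\label{sec6}

\noindent{\bf Proof of Theorem \ref{thm2}.} Let $\nu=\eps^2H=\rho\eps^5$ be small
and let $R$ be large. Then $\eps=\nu/R\le\nu$ and $H=R^2/\nu$. We fix $\delta$ as
in Proposition~\ref{main}, so small that (\ref{small}) gives
$|\psi_{xz}|\le1/4$. We may assume $\delta'<\delta$.

\medskip
\noindent{\bf Step 1. A problem in a finite strip.} Let $\kappa>0$ be small,
depending on $\eps$ and $H$, and let $L>2/\kappa$. Extend $f$ by zero. For
$\tau\in[0,1]$ and $\gamma\ge0$ we seek $c$ and an even function $T$ such that
\begin{gather}
-cT_z+\{\psi,T\}=\Delta T+\tau\eps^2f(T)\ \hbox{ in }\Omega,\qquad
\psi=\tau H\Delta^{-2}q,\label{fin}\\
T=0\ \hbox{ at }z=0,\qquad T=\bar T\ \hbox{ and }\ -2H\bar T'=1-\bar T
\ \hbox{ at }z=-L,\label{bc}\\
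-\bar T'(0)=\kappa .\label{norm}
\end{gather}
Here $q$ is odd in $x$, vanishes outside $\Omega$, and
\[
q=\max\{-T_x,0\}+\gamma\sin x\qquad\hbox{for }0<x<\pi,\ -L<z<0 .
\]
The term with $\gamma$ removes the planar solutions.

Given $(c,T)\in\R\times C^1_{\rm even}(\overline\Omega)$, let $\tilde T$ solve
the linear problem
\[
-\Delta\tilde T-c\tilde T_z=\tau\eps^2f(T)-\{\psi,T\}
\]
with the conditions (\ref{bc}). This is a Dirichlet problem for the part with
zero horizontal mean and a uniquely solvable two-point problem for the mean. Put
$\tilde c=c+\kappa+\overline{\tilde T_z}(0)$. The map
$(\tau,c,T)\mapsto(\tilde c,\tilde T)$ is continuous and compact, and its fixed
points are the solutions of (\ref{fin})--(\ref{norm}).

Let $\hat G=\min\{-\bar T'+\overline{wT},\,1/(\tau H)\}$, with $1/0=\infty$. For
a large constant $\Lambda$, let $\mathcal O$ be the bounded, relatively open set
of $(\tau,c,T)$ on which
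\begin{equation}\label{O}
\begin{gathered}
|c|<8\nu,\qquad\|T\|_{C^1}<\Lambda,\qquad|\psi_{xz}|<\tfrac12,\\
|T_z+\hat G|<\delta\hat G,\qquad\tau H|\Pi T|<\delta .
\end{gathered}
\end{equation}

At $\tau=0$ the function $\tilde T$ depends only on $c$, and
\[
-\tilde T_z=\kappa(c)e^{-cz},\qquad
\frac1{\kappa(c)}=2He^{cL}+\frac{e^{cL}-1}c .
\]
We have $\kappa'(c)<0$ and $\kappa(0)<\kappa<\kappa(-8\nu)$. So there is exactly
one fixed point. It satisfies (\ref{O}) and is nondegenerate, and the degree at
$\tau=0$ is $\pm1$.

\medskip
\noindent{\bf Step 2. There are no solutions on the boundary.} Consider a
solution in the closure of $\mathcal O$. Then $T_z\le0$, and $0\le T\le1$ by
(\ref{bc}). By Lemma~\ref{pos}, $\psi_{xx}\le0$ for $0<x<\pi$. The function
$Y=T_x$ vanishes on the boundary of $(0,\pi)\times(-L,0)$ and satisfies there,
weakly,
\[
-\Delta Y-cY_z+\{\psi,Y\}-(\psi_{xz}+\tau\eps^2f'(T))Y=-\psi_{xx}T_z\le0 .
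\]
Testing with $Y_+$ gives
$\|\nabla Y_+\|^2\le(\frac12+M\nu^2)\|Y_+\|^2$. The Poincar\'e inequality in $x$
then gives $Y_+=0$. So $T_x\le0$, and the truncation in $q$ is inactive. If
$\tau\gamma>0$, then $\psi_{xx}<0$, and the same equation shows that
$T_x\not\equiv0$.

Suppose that there are solutions on the boundary of $\mathcal O$ for a sequence
$\gamma_j\downarrow0$. A subsequence converges in $C^1$ to a solution with
$\gamma=0$ for which one of the inequalities (\ref{O}) is not strict. By Step~1
its parameter $\tau$ is positive. Then $\Theta=\tau HT$ solves (\ref{tw}), with
$\eps^2$ and $H$ replaced by $\tau\eps^2$ and $\tau H$. We have
\[
J(0)=\tau H\kappa,\qquad J(-L)=\tfrac\tau2(1-\bar T(-L)),
\]
so (\ref{H1}), (\ref{H2}) and (\ref{H4}) hold.

To verify (\ref{H3}) it remains to check that $J>0$. We know that $0\le g\le J$.
If $J(z_1)=0$, then $\bar S(z_1)=0$. At an interior point this follows from
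$J'(z_1)=0$, and at $z_1=-L$ it follows from (\ref{bc}). Since
$|J'|+|\bar S'|\le C(J+\bar S)$, Gronwall's inequality would give $J\equiv0$,
contrary to (\ref{norm}).

We now show that all the inequalities (\ref{O}) are strict.

If $c=8\nu$, Lemma~\ref{steep} gives $J\ge J(0)$ on $[-L,0]$. Then
$-\bar T'\ge\kappa/2$, which contradicts $L>2/\kappa$. If $c=-8\nu$, then
$J'\ge8\nu g$. This gives both $\bar T(-L)\le\kappa/(8\nu)$ and
$1-\bar T(-L)\le2H\kappa$, which is impossible for small $\kappa$.

The bound on $\psi_{xz}$ is strict by the choice of $\delta$. The bound on
$\|T\|_{C^1}$ is strict for large $\Lambda$, by (\ref{Jp}), (\ref{reg}) and
$p\le C\tau H$.

Finally, (\ref{H4}) holds with $\delta'$ in place of $\delta$. If
$\theta\not\equiv0$, this is Proposition~\ref{main}. If $\theta\equiv0$, then
$g=J$, and we need only show that $\max J\le1+\delta'$. Otherwise, by (\ref{Jp}),
$g\ge1+\delta'/2$ on an interval of length $\delta'/(C\nu)$. The approximating
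solutions have $a\ge0$, $a\not\equiv0$ and $p\ge D^{-2}a$. They satisfy
(\ref{one}) and (\ref{n1}), and $\theta_z$ and $\psi_{xz}$ tend to zero
uniformly. For small $\nu$ this contradicts Lemma~\ref{marg}.

So for small $\gamma>0$ there are no solutions on the boundary of $\mathcal O$.
By the homotopy invariance of the Leray--Schauder degree there is a solution at
$\tau=1$. We let $\gamma\downarrow0$. The argument just given shows that the
limit solves (\ref{tw}), (\ref{bc}), (\ref{norm}) and satisfies
(\ref{H1})--(\ref{H4}) with $\delta'$ in place of $\delta$.

This solution has $c>0$. Otherwise $J'\ge\bar S\ge0$. Then
$\int\bar S\le\kappa H$, $|\Theta_z|\le2\kappa H$ and $\bar T(-L)\ge1-2H\kappa$.
The last two facts give
\[
\int\bar S\,dz\ge\frac{\eps^2H}{2\kappa}\int_0^{1-2H\kappa}f ,
\]
which contradicts the first when $\kappa$ is small.

\medskip
\noindent{\bf Step 3. The limit $L\to\infty$ and the speed.} With $\kappa$ fixed,
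(\ref{reg}) lets us pass to the limit along a sequence $L\to\infty$. We get a
solution for $z<0$, with $c\ge0$, that satisfies the same estimates. Since $G$ is
integrable and $J$ is Lipschitz, $J\to0$ as $z\to-\infty$. Then $\theta\to0$ by
(\ref{tail}) and (\ref{reg}). By (\ref{mean}), $\bar S$ is integrable, so $T$
tends to a zero of $f$. If that zero were at most $s_0$, we would have $S\equiv0$
and $J\ge\kappa H$, which is impossible. Hence $T\to1$.

In the rest of the proof, $o(1)$ refers to $\nu\to0$ and $R\to\infty$, uniformly
in $\kappa$. Since $\delta'$ can be taken to tend to zero with $\nu$, we have
$g=(1+o(1))G$. By (\ref{Jp}), (\ref{amp}) and (\ref{reg}),
$|T-\bar T|\le CR/H=o(1)$. We use $s=\bar T\in[0,1)$ as the independent variable
and put $\hat c=c/\nu$. Then (\ref{mean}) becomes
\begin{equation}\label{ode}
\frac{dJ}{ds}=R^2\Big(\hat c-\frac{\bar S}{\nu g}\Big),\qquad
0\le\frac{\bar S}\nu=f(s)+o(1),\qquad J|_{s=0}=\kappa H\le\tfrac12 .
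\end{equation}
Since $J>0$ and $g\le1+o(1)$, integration gives
$\hat cs\ge\int_0^sf-o(1)$ for all $s$. Hence $\hat c\ge\gamma_f-o(1)$. In
particular $c=\hat cR\eps\ge4\eps$.

Fix $s_1\in(s_0,1)$ such that $f\le\gamma_f/32$ on $[0,s_1]$. Lemma~\ref{steep}
gives
\begin{equation}\label{lead}
J\ge c\bar\Theta/2=\hat cR^2s/2\qquad\hbox{for }s\le s_1 .
\end{equation}
So $J>1$ on $(s_a,s_1]$, where $s_a=2/(\hat cR^2)=o(1)$. Let $s_b>s_1$ be the
first point after $s_1$ at which $J=1$. On $[s_a,s_b]$ we have $g=1+o(1)$, and
$J(s_b)\le J(s_a)$. Integrating (\ref{ode}) over this interval gives
\[
\hat c\,(s_b-s_a)\le\int_0^{s_b}f+o(1)\le\gamma_fs_b+o(1).
\]
Therefore $\hat c=\gamma_f+o(1)$.

\medskip
\noindent{\bf Step 4. The limit $\kappa\to0$.} Translate the solution so that
$\bar T(0)=s_1$. Then $J(0)>1$, while $J=\kappa H$ at the upper end. By
(\ref{Jp}), this end recedes to infinity as $\kappa\to0$. A subsequence converges
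to an entire solution of (\ref{tw}). It is classical by elliptic regularity, and
it satisfies (\ref{H3}), (\ref{H4}) with $\delta'$, and (\ref{lead}).

As in Step~3, $T$ tends to a zero of $f$ as $z\to-\infty$. This zero is at least
$s_1$, so it is $1$. Since $f'(1)<0$ and $\bar S$ is integrable, $1-T$ is
integrable over $z<0$. For $z>0$, (\ref{lead}) gives
\[
-\bar\Theta'\ge\tfrac12\min\{1,c\bar\Theta/2\}.
\]
Also $\Theta\le2\bar\Theta$, as we see by integrating $|\Theta_z|\le2g$ from the
upper end before passing to the limit. Thus
$T\le C_0e^{-cz/4}\le C_0e^{-\eps z}$ for $z>0$. The velocity tends to zero at
both ends because $\theta$ does. So the solution is front-like.

It is not planar, because $F(0)\ge\hat cR^2s_1/2-2>0$. In reaction units its
speed is $V=c/\eps=\hat cR$, and $-RT_z$ equals the quantity
$-\Theta_z\in(0,1+\delta']$ of strip units. This proves Theorem~\ref{thm2}.
$\Box$

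\section{Conclusions}

For each Prandtl number, the bulk burning rate in the reactive Boussinesq system
grows at most linearly in the Rayleigh number, up to a logarithm. At infinite
Prandtl number and for $\rho^{-1/4}\ll\lambda\ll\rho^{-1/5}$, the largest burning
rate has the exact order $\rho\lambda^4$. This order is attained by traveling
fronts in which convection holds the temperature gradient at its critical value.
In particular, buoyancy alone produces arbitrarily fast fronts in every strip.

Several questions remain. The fast fronts were constructed only at infinite
Prandtl number, and we have not studied their stability. For fixed $\lambda$ and
large $\rho$, there is a gap between the lower bound $\rho^{1/5}$ and the upper
bound $\rho$. We do not know whether the logarithm in Theorem~\ref{thm1} is
needed. The question of \cite{CKR} about growth with the aspect ratio is answered
here only in the range above. Whether the burning rate can diverge as
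$\lambda\to\infty$ with $\rho$ fixed, as the computations in \cite{VR} suggest,
remains open.

\end{document}
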